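\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\brick}[4]{\begin{array}{c}#1\\[2pt]
  \left[\begin{matrix}#2\end{matrix}\right]\\
  \rule{0pt}{14pt}#3|#4\end{array}}
\newcommand{\ut}[4]{\mathsf{#1}&\mathsf{#2}&\mathsf{#3}&\mathsf{#4}}

\begin{document}

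\title[The substitutive structure of Jeandel-Rao tilings]
{A short proof of the substitutive structure\\ of Jeandel-Rao tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 11 Wang tiles of Jeandel and Rao form a smallest aperiodic set. Through a
computer-assisted chain of twelve transformations, Labb\'e proved that their
Wang shift contains a minimal subshift whose tilings split uniquely into 19
patches, which match like the tiles of a known self-similar set $\U$. We give a
reduction to $\U$ that needs no computer. It uses twenty rectangles of at most
15 tiles, which are located in their strips by the occurrences of a single tile.
Rows of these rectangles are paths in two graphs with four vertices each, and
the 19 patches appear as the possible neighborhoods of the smallest rectangles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

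\section{Introduction}

A set of Wang tiles is aperiodic when it tiles the plane but never does so
periodically. Jeandel and Rao \cite{JR} showed that this requires at least 11
tiles, and that the following set $\T_0$ is aperiodic. We write $\X$ for the
tile number ten.
\[
\begin{array}{l|ccccccccccc}
\text{tile}  &0&1&2&3&4&5&6&7&8&9&\X\\ \hline
\text{left}  &2&2&3&3&3&3&0&0&1&1&1\\
\text{right} &2&2&1&1&3&0&0&3&0&1&3\\
\text{bottom}&1&0&1&2&3&1&1&2&2&4&2\\
\text{top}   &4&2&1&2&1&1&0&1&2&2&3
\end{array}
\]
Let $\Omega_0$ be the set of its tilings. Labb\'e \cite{Lab} related $\Omega_0$
to the self-similar set $\U$ of 19 Wang tiles that he had studied in
\cite{LabU}. This article gives a simpler proof of his result.

\begin{theorem}[Labb\'e]\label{thm:patches}
There are a minimal aperiodic subshift $X_0\subset\Omega_0$ and 19 distinct
patches, equivalent to the tiles of $\U$, such that each tiling in $X_0$ has
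exactly one partition into translates of these patches. Two of the patches have
45 tiles, four have 70, six have 72 and seven have 112.
\end{theorem}

Equivalence means here that the patches, laid out in rows and columns, form a
valid tiling exactly when the corresponding tiles of $\U$ do. We also prove the
detailed form of the result.

\begin{theorem}[Labb\'e]\label{thm:chain}
There are sets of Wang tiles $\T_1,\dots,\T_{12}$, with Wang shifts
$\Omega_1,\dots,\Omega_{12}$, and maps
\[
\Omega_0\xleftarrow{\omega_0}\cdots\xleftarrow{\omega_3}\Omega_4
\xleftarrow{\ \jmath\ }\Omega_5\xleftarrow{\ \eta\ }\Omega_6
\xleftarrow{\omega_6}\cdots\xleftarrow{\omega_{11}}\Omega_{12}
\]
with the following properties.
\begin{enumerate}[\rm (i)]
\item For $0\le i\le3$, the map $\omega_i:\Omega_{i+1}\to\Omega_i$ is a
morphism that is recognizable and onto up to a shift.
\item The map $\jmath$ is a topological conjugacy from $\Omega_5$ to a subshift
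of $\Omega_4$.
\item The map $\eta$ is a shear conjugacy with matrix
$\Lambda=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\item For $6\le i\le11$, the map $\omega_i:\Omega_{i+1}\to\Omega_i$ is a
morphism that is recognizable and onto up to a shift.
\item The sets $\T_{12}$ and $\U$ are equivalent. In particular $\Omega_{12}$
is self-similar, aperiodic and minimal.
\end{enumerate}
\end{theorem}

Write $\overline{Y}^\sigma$ for the set of all translates of elements of $Y$.
Put $X_4=\jmath(\Omega_5)$ and $X_i=\overline{\omega_i(X_{i+1})}^\sigma$ for
$i=3,2,1,0$.

\begin{corollary}\label{cor:minimal}
The subshifts $\Omega_5,\dots,\Omega_{12}$ and $X_0,\dots,X_4$ are minimal and
aperiodic.
\end{corollary}

In \cite{Lab}, each of the ten morphisms is produced by a program, which decides
for every domino of tiles whether it extends to a neighborhood of radius 1, 2
or 3. A similar search produces the shear, and a SAT computation on a
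$71\times9$ rectangle removes two unused tiles. Labb\'e later obtained the same
structure from a polygonal partition of a torus \cite{LabM}, by computing a
sequence of Rauzy inductions \cite{LabR}, again by machine. The short argument
of Kari, Labb\'e and Mostert \cite{KLM} for tile sets with stripes proves
nonperiodicity, but it does not provide a decomposition into patches.

Our proof rests on one intermediate object, the twenty \emph{bricks} of
Table~\ref{tab:bricks}. In each brick, the tile 3 occurs in the second column
and in no other, so the bricks can be read off a tiling at once. Seen as Wang
tiles, the bricks have two widths and two heights. Each crossing of a narrow
column with a low row lies in a block of at most $3\times3$ bricks, and a direct
argument shows that only 19 blocks are possible. They are the tiles of $\U$. The
intermediate tile sets are then obtained by cutting known patterns into pieces,
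so none of them has to be searched for. Theorem~\ref{thm:chain} does not
prescribe these sets, and some of ours have more tiles than those of \cite{Lab}.

Several ingredients come from earlier work. Reading rows of tiles as paths in a
graph goes back to Kari \cite{Kari}. The strips of height 4 and 5 are due to
Jeandel and Rao \cite{JR}; we include a proof by hand. Markers, decorations and
the shear are ideas used in \cite{Lab}. The bricks and blocks are the patterns
represented by the sets $\T_8$ and $\T_{12}$ of that paper, and we found them by
expanding its morphisms, but we use none of its statements. The identification
of colors made in Section~\ref{sec:blocks} leaves 16 blocks; compare the 16
tiles of Labb\'e and Lep\v{s}ov\'a \cite{LL}.

The only result we import is Theorem~\ref{thm:U}, which concerns $\U$ alone. It
is imported in \cite{Lab} as well. Its published proof has computer-checked
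steps, and we do not reprove it.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} fixes the vocabulary. Section~\ref{sec:strips} cuts
Jeandel-Rao tilings into strips. Section~\ref{sec:bricks} introduces the bricks,
and Section~\ref{sec:blocks} groups them into blocks. The results above are
deduced in Section~\ref{sec:proofs}.

\section{Preliminaries on Wang tilings and morphisms}\label{sec:prelim}

\subsection{Wang shifts}
A \emph{Wang tile} is a unit square with a color on each edge. A pattern or a
tiling is \emph{valid} if neighboring tiles agree on their common edge. The
valid tilings $\Z^2\to\T$ by a finite set $\T$ form its \emph{Wang shift}
$\Omega_\T$. This is a compact space on which $\Z^2$ acts by
$(\sigma^\bk x)_\bn=x_{\bn+\bk}$. Two sets of tiles are \emph{equivalent} if
they differ by a bijective renaming of the colors of vertical edges and of the
colors of horizontal edges. The notation $e|f$ means bottom color $e$ and top
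color $f$.

A \emph{subshift} is a closed invariant set. A nonempty subshift is
\emph{minimal} if all its elements contain the same finite patterns, and
\emph{aperiodic} if none of them has a nonzero period. A \emph{topological
conjugacy} is a homeomorphism commuting with $\sigma$. A \emph{shear conjugacy}
with matrix $\Lambda$ is a homeomorphism $\eta$ such that
$\eta\sigma^\bk=\sigma^{\Lambda\bk}\eta$ for all $\bk$. Both kinds of conjugacy
preserve minimality and aperiodicity.

\subsection{Morphisms and recognizability}
A (two-dimensional) \emph{morphism} $\omega:\Omega_\Scal\to\Omega_\T$ replaces
each tile of $\Scal$ by a valid rectangular pattern over $\T$, in such a way
that matching sides become matching sides of equal length. The image of
$x_\zero$ is placed with its lower left tile at the origin. A
\emph{representation} of $y\in\Omega_\T$ is a pair $(\bk,x)$ such that
$y=\sigma^\bk\omega(x)$ and $\bk$ is a position in the image of $x_\zero$. The
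morphism is \emph{recognizable} if every $y$ has at most one representation, and
\emph{onto up to a shift} if every $y$ has at least one. The next lemma is
standard.

\begin{lemma}\label{lem:transfer}
If $\omega:\Omega_\Scal\to\Omega_\T$ is recognizable and $Y\subset\Omega_\Scal$
is a minimal aperiodic subshift, then $Z=\overline{\omega(Y)}^\sigma$ is a
minimal aperiodic subshift.
\end{lemma}

\begin{proof}
The set $Z$ is a finite union of translates of the compact set $\omega(Y)$, so
it is closed. A finite pattern of $Z$ lies in the image of a finite pattern of
$Y$. The latter occurs in every element of $Y$, so the former occurs in every
element of $Z$. Finally, let $\bn$ be a period of $\omega(x)$, with $x\in Y$,
and suppose that $\bn$ is the position $\bk$ in the image of $x_\bm$. Then
$(\zero,x)$ and $(\bk,\sigma^\bm x)$ both represent $\omega(x)$. Hence
$\bk=\zero$ and $\sigma^\bm x=x$, so that $\bm=\zero$ and $\bn=\zero$.
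\end{proof}

\subsection{Cuttings}
Let $\Scal$ be a finite set of valid rectangular patterns over $\T$, no two with
the same boundary. It is a set of Wang tiles, whose colors are the words along
the four sides. An \emph{$\Scal$-cutting} of $y\in\Omega_\T$ is a family of
complete horizontal and vertical grid lines dividing $y$ into patterns of
$\Scal$. Up to the choice of an origin, an element of $\Omega_\Scal$ is an
element of $\Omega_\T$ together with an $\Scal$-cutting. We say that $\Scal$
\emph{parses} $\T$ if each $y\in\Omega_\T$ has exactly one $\Scal$-cutting. For
example, $\T$ parses itself.

Cutting every pattern of a set after its $n$th row, counted from the bottom, is
a morphism to any such set containing the pieces. Patterns with at most $n$ rows
are left whole. The same holds for columns, counted from the left.

\begin{lemma}\label{lem:parse}
Suppose that $\Scal$ and $\Scal'$ parse $\T$, and that a morphism
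$\omega:\Omega_{\Scal'}\to\Omega_\Scal$ subdivides each pattern of $\Scal'$ into
patterns of $\Scal$. Then $\omega$ is recognizable and onto up to a shift.
\end{lemma}

\begin{proof}
An element of $\Omega_\Scal$ is a tiling $y\in\Omega_\T$ with its only
$\Scal$-cutting. Its representations correspond to the $\Scal'$-cuttings of $y$
that $\omega$ subdivides into this one. There is exactly one $\Scal'$-cutting of
$y$. Its subdivision is an $\Scal$-cutting, hence the required one.
\end{proof}

\subsection{The self-similar set $\U$}
The 19 tiles of $\U$ are given by the last four columns of
Table~\ref{tab:blocks}. A Wang shift is \emph{self-similar} if it has a morphism
to itself that is onto up to a shift, and under whose iterates the width and
height of every tile grow without bound.

\begin{theorem}[{\cite[Theorem 1]{LabU}}]\label{thm:U}
$\Omega_\U$ is minimal, aperiodic and self-similar.
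\end{theorem}

\section{Desubstitution from $\Omega_0$ to $\Omega_4$: strips}
\label{sec:strips}

Only the tiles 0 and 1 have the color 2 on a vertical edge. So a row of a tiling
in $\Omega_0$ either consists of these two tiles or avoids them. We call it a
\emph{marker row} in the first case and an \emph{ordinary row} in the second.

\begin{lemma}[Jeandel and Rao]\label{lem:strips}
In a tiling in $\Omega_0$, single marker rows alternate with groups of three or
four ordinary rows.
\end{lemma}

\begin{proof}
The row above a marker row uses only $3,7,8,9,\X$, and the row below uses only
$2,4,5,6,7$. So marker rows are not adjacent. Neither are they separated by a
single row, because the horizontal word $77$ is not valid.

Suppose that they are separated by two rows. Since $77$ and $47$ are not valid
in the upper one, every color 2 on the line between these two rows follows a
color 1. In the lower row, each tile 3, 8 or 9 therefore follows a tile 7. The
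left colors now exclude 8 and 9, then 7, then 3. This leaves $\X$, and $\X\X$ is
not valid.

Suppose finally that $R_1,\dots,R_5$ are consecutive ordinary rows, listed
upward. The tile 9 needs a marker row below it and the tile 6 needs one above
it, so $R_2,R_3,R_4$ avoid both. Cutting these three rows at the vertical edges
of color 3 yields only the following pieces.
\[
\begin{array}{l|cccccc}
\text{tiles}&4&57&2\X&287&3\X&387\\ \hline
\text{colors}&3|1&12|11&12|13&122|121&22|23&222|221
\end{array}
\]
In their bottom words, each 1 is followed by 2. The same must then hold on top
of $R_2$ and $R_3$. In these two rows, $57$ and $2\X$ are thus absent, and each
piece $4$ or $287$ follows $3\X$. So $R_2$ and $R_3$ are concatenations of words
with colors
\[
22|23,\qquad 223|231,\qquad 22122|23121,\qquad 222|221 .
\]
Consider the line between $R_2$ and $R_3$. As a concatenation of top words from
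this list, it contains neither $222$ nor $223$. As a concatenation of bottom
words, it contains one of them. This is a contradiction.
\end{proof}

A \emph{stack} is a valid pattern of width 1 in which the bottom tile, and no
other, is 0 or 1. For $0\le i\le3$, let $\T_i$ consist of the stacks of height
$i+1$ and the single tiles $2,\dots,\X$; for $i=0$ this is the original set. Let
$\T_4$ consist of the stacks of height 4 or 5. Let
$\omega_i:\Omega_{i+1}\to\Omega_i$ cut each pattern after its row number $i+1$.

\begin{proposition}\label{prop:strips}
The morphisms $\omega_0,\dots,\omega_3$ are recognizable and onto up to a shift.
\end{proposition}

\begin{proof}
A tile of $\T_0$ is determined by its left, right and bottom colors, so a stack
is determined by its boundary. In any cutting, the stacks start exactly on the
marker rows. By Lemma~\ref{lem:strips}, each of $\T_0,\dots,\T_4$ therefore
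parses $\T_0$, and Lemma~\ref{lem:parse} applies.
\end{proof}

\section{Bricks, decorations and a shear: from $\Omega_4$ to $\Omega_8$}
\label{sec:bricks}

We name ten words of colors, to be read upward along a vertical side:
\[
\begin{array}{lllll}
a=2033,&b=2103,&c=2130,&c'=2133,&d=2030,\\
p=21030,&p'=21033,&r=21130,&s=20330,&t=21330.
\end{array}
\]
For such a word $u$, put $\varepsilon(u)=1$ if $u$ ends in 3 and
$\varepsilon(u)=0$ if $u$ ends in 0. The \emph{bricks} are the twenty patterns
over $\T_0$ in Table~\ref{tab:bricks}. The following facts are read from the
table.
\begin{enumerate}[(B1)]
\item The brick $uv$ is valid, with left side $u$ and right side $v$. Its
columns belong to $\T_4$.
\item The tile 3 occurs in its second column and in no other column.
\item Its upper left tile has top color $\varepsilon(u)$.
\end{enumerate}

\begin{table}[ht]
\small
\setlength{\arraycolsep}{3pt}
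\[
\brick{ab}{5&7\\2&8\\7&3\\1&1}{00}{11}
\brick{ac}{5&6\\5&7\\7&3\\1&1}{00}{00}
\brick{dc}{6&6\\5&7\\7&3\\1&1}{00}{00}
\quad
\brick{bc'}{5&7&4\\7&3&\X\\9&9&9\\0&0&0}{111}{111}
\brick{ba}{5&7&4\\7&3&\X\\9&9&8\\0&0&1}{110}{111}
\brick{ca}{\ast&7&4\\4&3&\X\\ \X&3&8\\1&1&1}{000}{111}
\brick{ad}{5&7&5\\2&8&7\\7&3&8\\1&1&1}{000}{110}
\]
\[
\brick{pr}{\ast&6\\5&7\\7&3\\9&9\\0&0}{11}{00}
\brick{sp}{6&6\\5&7\\2&8\\7&3\\1&1}{00}{00}
\brick{tr}{6&6\\5&7\\4&3\\ \X&3\\1&1}{00}{00}
\quad
\brick{rp'}{6&7&4\\4&3&\X\\ \X&3&8\\9&9&9\\0&0&0}{111}{111}
\brick{pp}{\ast&7&5\\2&8&7\\7&3&8\\9&9&9\\0&0&0}{111}{110}
\brick{pt}{\ast&6&6\\5&7&4\\7&3&\X\\9&9&9\\0&0&0}{111}{000}
\brick{ps}{\ast&6&6\\5&7&4\\7&3&\X\\9&9&8\\0&0&1}{110}{000}
\brick{ts}{6&6&6\\5&7&4\\4&3&\X\\ \X&3&8\\1&1&1}{000}{000}
\]
\caption{The bricks, with their bottom and top colors in $\T_8$. Taking $\ast=6$
gives the brick named. Taking $\ast=5$ gives five more bricks, $c'a$, $p'r$,
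$p'p$, $p't$ and $p's$, with the same bottom and top colors.}
\label{tab:bricks}
\end{table}

We turn the brick $uv$ into a Wang tile as follows. Its left and right colors
are $u$ and $v$, and its bottom color is its bottom word. Its \emph{top color}
is its top word with the first letter deleted and $\varepsilon(v)$ appended. Let
$\T_8$ be the set of these twenty Wang tiles.

Let $y:\Z^2\to\T_8$ be an array of bricks with constant height in each row and
constant width in each column. The \emph{wall} of $y$ is the configuration over
$\T_0$ obtained by laying out these bricks, with each row of bricks displaced
one unit to the right of the row below.

\begin{lemma}\label{lem:wall}
The wall of $y$ belongs to $\Omega_0$ if and only if $y\in\Omega_8$.
\end{lemma}

\begin{proof}
The conditions on vertical sides are the same. When they hold, (B3) shows that
the top color of a brick is the word found on top of its row, one unit to the
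right of that brick. This is where the brick above it rests.
\end{proof}

The next proposition performs this construction one column at a time.

\begin{proposition}\label{prop:bricks}
There are sets $\T_5,\T_6,\T_7$ and maps $\jmath,\eta,\omega_6,\omega_7$ with
the properties stated in Theorem~\ref{thm:chain}, such that
$\omega_0\omega_1\omega_2\omega_3\,\jmath\,\eta\,\omega_6\omega_7$ sends each
$y\in\Omega_8$ to its wall.
\end{proposition}

\begin{proof}
Let $Q=uv$ be a brick with colors $e_1\cdots e_w|f_1\cdots f_w$, and put
$f_0=\varepsilon(u)$. Its $j$th column then has colors $e_j|f_{j-1}$. Decorate
$e_1$ and $f_1$ with a dot, and give each of the $w-1$ sides between columns of
$Q$ a new color used nowhere else. The sets $\T_5$ and $\T_6$ both have one tile
$(Q,j)$ for each brick $Q$ and each $1\le j\le w$. This tile has the left and
right colors of the $j$th column and the bottom color $e_j$. Its top color is
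$f_{j-1}$ in $\T_5$ and $f_j$ in $\T_6$. For both sets, the valid rows are the
sequences of whole bricks with matching sides.

Forgetting the decorations gives a continuous map $\jmath:\Omega_5\to\Omega_4$
that commutes with $\sigma$. By (B2), the tiling $\jmath(x)$ shows where the
second columns of the bricks are. It therefore determines the bricks, and hence
$x$. So $\jmath$ is one-to-one, and by compactness it is a conjugacy onto its
image.

In a valid row, the top color of a tile in $\T_6$ equals the top color of its
right neighbor in $\T_5$. This is clear inside a brick, and at a side $v$ shared
by two bricks both colors are the undotted letter $\varepsilon(v)$. Hence the
formula $\eta(x)_{(m+n,n)}=x_{(m,n)}$ defines a bijection $\Omega_6\to\Omega_5$,
which is a shear conjugacy with matrix $\Lambda$.

In $\Omega_6$, the dots force the bricks of adjacent rows to start in the same
columns. So the horizontal words $(Q,1)\cdots(Q,w)$ parse $\T_6$. Apart from the
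dots, their boundaries are the colors of $\T_8$, with which we identify them.
Cutting them after their second column gives a set $\T_7$ that also parses
$\T_6$. Lemma~\ref{lem:parse} applies to the subdivisions
$\omega_7:\Omega_8\to\Omega_7$ and $\omega_6:\Omega_7\to\Omega_6$. The
composition of all the maps builds the wall by construction.
\end{proof}

\section{Desubstitution from $\Omega_8$ to $\Omega_{12}$: blocks}
\label{sec:blocks}

In this section the bricks are regarded as unit tiles. A row of a tiling in
$\Omega_8$ is \emph{low} or \emph{high} according as its bricks have height 4 or
5. A column is \emph{narrow} or \emph{wide} according as its bricks have width 2
or 3. Erasing primes preserves validity, so we omit them unless they matter. A
row is then a path on the vertices $a,b,c,d$ or $p,r,s,t$, with the following
edges.
\[
\begin{array}{l|ccc|ccccc}
&\multicolumn{3}{c|}{\text{narrow}}&\multicolumn{5}{c}{\text{wide}}\\ \hline
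\text{low}&ab&ac&dc&bc&ba&ca&ad\\
&00|11&00|00&00|00&111|111&110|111&000|111&000|110\\ \hline
\text{high}&pr&sp&tr&rp&pp&pt&ps&ts\\
&11|00&00|00&00|00&111|111&111|110&111|000&110|000&000|000
\end{array}
\]
We write a path as its sequence of vertices, so that $cab$ is the brick $ca$
followed by $ab$. A vertical side of an array of bricks is read upward and
written in brackets, as in $[pc]$.

A \emph{domino} is a wide brick followed by a narrow one. With the abbreviations
\[
\alpha=11111,\qquad\beta=11100,\qquad\gamma=11000,\qquad\delta=00000,
\]
the dominoes and their colors are
\begin{equation}\label{eq:dominoes}
\begin{array}{ccccc|ccccc}
bab&bac&cab&cac&adc&rpr&ppr&ptr&psp&tsp\\
\gamma|\alpha&\gamma|\beta&\delta|\alpha&\delta|\beta&\delta|\gamma&
\alpha|\beta&\alpha|\gamma&\beta|\delta&\gamma|\delta&\delta|\delta
\end{array}
\end{equation}

\begin{lemma}\label{lem:types}
A tiling in $\Omega_8$ contains no two consecutive narrow columns, no three
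consecutive wide columns, no two consecutive low rows and no three consecutive
high rows.
\end{lemma}

\begin{proof}
\emph{Two narrow columns.} The only path with two narrow edges is $spr$. The
right column would consist of copies of $pr$, whose top and bottom differ.

\emph{Three wide columns.} The vertices with both an incoming and an outgoing
wide edge are $a,c,p,t$. So the middle column uses only $ca$, $pp$ and $pt$.
None of them has bottom 110, so $pp$ is absent, and $pt$ and $ca$ alternate.
Then $ts$ and $ad$ alternate in the right column, but $ts$ does not fit on $ad$.

\emph{Two low rows.} No low brick has top 000, so the upper row avoids $ca$ and
$ad$. It therefore avoids the vertices $c$ and $d$, and is $\cdots abab\cdots$.
All wide bricks of the lower row then have top 110, so they are $ad$. But $ad$
is always followed by $dc$ and $ca$.

\emph{Three high rows.} By \eqref{eq:dominoes}, no domino of the middle row has
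bottom $\alpha$. So they all have top $\delta$, and all dominoes of the upper
row are $tsp$. Each of these is preceded by $pt$, so the upper row alternates
between $pt$ and $tsp$. The only high brick with top 111 is $rp$, so there are
two copies of $rp$ under each $pt$. The dominoes of the two lower rows thus lead
from $p$ to $r$. They are $ppr$ or $ptr$, and no two of these fit on one
another.
\end{proof}

By Lemma~\ref{lem:types}, the columns fall into groups (wide, narrow) and (wide,
narrow, wide), and the rows fall into groups (high, low) and (high, low, high).
This cuts the tiling into \emph{blocks}. A block is \emph{short} if it has two
columns and \emph{long} if it has three. Each of its rows begins with a domino.
The two lowest dominoes form its \emph{core}. Its \emph{code} is the word made
of the bottom color of the core, the top color of the core and, if there is a
third domino, the top color of that domino.

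\begin{table}[ht]
\[
\begin{array}{r|lll|l|cccc}
&\multicolumn{3}{c|}{\text{rows, from the bottom}}&\text{code}
&\text{left}&\text{right}&\text{bottom}&\text{top}\\ \hline
0&psp&adc&&\gamma\gamma&\ut JFOO\\
1&tsp&adc&&\delta\gamma&\ut HFLO\\ \hline
2&pspp&caba&&\gamma\alpha&\ut FJPM\\
3&ptrp'&cabc'&&\beta\alpha&\ut FDKM\\
4&pspt&adca&&\gamma\gamma&\ut JHPP\\
5&tspt&adca&&\delta\gamma&\ut HHNP\\
6&pspt&caca&&\gamma\beta&\ut FHPK\\
7&p'spt&c'aca&&\gamma\beta&\ut DHPK\\ \hline
8&p'sp&c'ab&p'pr&\gamma\alpha\gamma&\ut IBOO\\
9&psp&adc&p'sp&\gamma\gamma\delta&\ut EGOL\\
10&tsp&adc&p'sp&\delta\gamma\delta&\ut CGLL\\
11&p'sp&c'ac&p'tr&\gamma\beta\delta&\ut IAOL\\ \hline
12&pspp&caba&pprp'&\gamma\alpha\gamma&\ut GEPP\\
13&p'spp&c'aba&p'prp'&\gamma\alpha\gamma&\ut IEPP\\
14&ptrp'&cabc'&pprp'&\beta\alpha\gamma&\ut GIKP\\
15&p'trp'&c'abc'&p'prp'&\beta\alpha\gamma&\ut IIKP\\
16&pprp'&babc'&rp'rp'&\alpha\alpha\beta&\ut BIMK\\
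17&ptrp'&cabc'&rp'rp'&\beta\alpha\beta&\ut AIKK\\
18&p'spt&c'aca&p'trp'&\gamma\beta\delta&\ut ICPN
\end{array}
\]
\caption{The 19 blocks of $\T_{12}$ and the 19 tiles of $\U$, numbered as in
\cite{LabU}.}
\label{tab:blocks}
\end{table}

Let $\T_{12}$ be the set of the 19 valid patterns over $\T_8$ listed in
Table~\ref{tab:blocks}. Their boundaries are the tiles of $\U$, under the
renaming
\begin{equation}\label{eq:names}
\begin{gathered}
\mathsf A=[pcr],\quad \mathsf B=[pbr],\quad \mathsf C=[tap'],\quad
\mathsf D=[p'c'],\quad \mathsf E=[pap'],\\
\mathsf F=[pc],\quad \mathsf G=[pcp],\quad \mathsf H=[ta],\quad
\mathsf I=[p'c'p'],\quad \mathsf J=[pa],\\
\mathsf K=\beta111,\quad \mathsf L=\delta,\quad \mathsf M=\alpha111,\quad
\mathsf N=\delta111,\quad \mathsf O=\gamma,\quad \mathsf P=\gamma111.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:blocks}
Every block of a tiling in $\Omega_8$ belongs to $\T_{12}$.
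\end{proposition}

\begin{proof}
\emph{Cores.} By \eqref{eq:dominoes}, a core is either $ppr$ under $bab$ or
$bac$, or one of $ptr,psp,tsp$ under one of $cab,cac,adc$. The side $[rc]$
cannot occur, since on its right $rp$ would lie under $ca$. The side $[tc]$
cannot occur either, since on its left $pt$ would lie under a brick ending in
$c$, and none of these has bottom 000. Six cores remain.
\[
\begin{array}{l|cccccc}
\text{code}&\alpha\alpha&\beta\alpha&\gamma\alpha&\gamma\beta&\gamma\gamma
&\delta\gamma\\ \hline
\text{upper domino}&bab&cab&cab&cac&adc&adc\\
\text{lower domino}&ppr&ptr&psp&psp&psp&tsp
\end{array}
\]

\emph{Third columns.} The third column of a long block is followed by a wide
column, so it does not contain $ps$. The right side of the core is $[pb]$,
$[pc]$ or $[rb]$, and it forces the two bricks next to it. They are,
respectively,
\[
pp\text{ under }ba,\qquad pt\text{ under }ca,\qquad rp'\text{ under }bc'.
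\]
Each of these pairs has colors $111|111$. If the column has a third brick, that
brick lies between two such pairs, so it is $rp'$. A high domino is determined
by its bottom and top colors. Hence a block is determined by its code and its
number of columns, except for the primes on its left side.

\emph{Short blocks.} The core of a short block is followed by another core, so
its right side is not $[rb]$. Thus the code begins with $\gamma$ or $\delta$.
The block above is short too, so the code also ends with $\gamma$ or $\delta$.
The possible codes are
\[
\gamma\gamma,\quad\delta\gamma,\quad\gamma\alpha\gamma,\quad
\gamma\beta\delta,\quad\gamma\gamma\delta,\quad\delta\gamma\delta .
\]
We now know all possible right sides of blocks, primes included:
\begin{equation}\label{eq:sides}
\begin{array}{ll}
\text{short:}&[pc]\text{ for }\gamma\gamma,\delta\gamma;\quad
[pbr]\text{ for }\gamma\alpha\gamma;\quad
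[pcr]\text{ for }\gamma\beta\delta;\quad
[pcp]\text{ for }\gamma\gamma\delta,\delta\gamma\delta;\\[3pt]
\text{long:}&[pa],\quad[ta],\quad[p'c'],\quad[pap'],\quad[tap'],\quad[p'c'p'].
\end{array}
\end{equation}

\emph{Long blocks.} The third domino of a long block, if present, ends at $r$.
So the code is one of the six codes of cores or one of
\[
\alpha\alpha\beta,\quad\alpha\alpha\gamma,\quad\beta\alpha\beta,\quad
\beta\alpha\gamma,\quad\gamma\alpha\beta,\quad\gamma\alpha\gamma,\quad
\gamma\beta\delta .
\]
The codes $\alpha\alpha$ and $\alpha\alpha\gamma$ are impossible, because their
left sides $[pb]$ and $[pbp]$ are not in \eqref{eq:sides}, with or without
primes.

The code $\gamma\alpha\beta$ is impossible too. Its left side is $[pcr]$, so its
left neighbor is the short block $\gamma\beta\delta$. Under that neighbor is a
short block whose code ends in $\gamma$, and whose right side is therefore
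$[pc]$ or $[pbr]$. The block under $\gamma\alpha\beta$ has this left side, so
its code is $\beta\alpha$, $\gamma\alpha$, $\gamma\beta$ or $\alpha\alpha\beta$.
But that code should end in $\gamma$.

The six short and ten long codes that remain are those of
Table~\ref{tab:blocks}.

\emph{Primes.} By \eqref{eq:sides}, the primes on a left side are determined
unless that side reads $[pc]$ or $[pcp]$ without them. In those two cases, no
letter is primed if the left neighbor is short, and all are primed if it is
long. Note that in a column of blocks, the left neighbors are all short or all
long. Eight blocks are concerned. For the long blocks $\gamma\beta$,
$\beta\alpha\gamma$ and $\gamma\alpha\gamma$, the table contains both versions.
The other five are settled as follows.
\begin{itemize}
\item The long blocks $\beta\alpha$ and $\gamma\alpha$ lie under
$\alpha\alpha\beta$, whose left side $[pbr]$ follows a short block. So their
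left sides are not primed.
\item The short and the long block $\gamma\beta\delta$ lie under a core with
left side $[ta]$, which follows a long block. So their left sides are primed.
\item All short blocks other than $\gamma\alpha\gamma$ are now known to follow
long blocks. If the short block $\gamma\alpha\gamma$ followed a short block, its
column would contain only $\gamma\alpha\gamma$. The next column would contain
only $\alpha\alpha\beta$, which does not fit on itself. So the left side of the
short block $\gamma\alpha\gamma$ is primed.
\end{itemize}
In each case we obtain the version listed in Table~\ref{tab:blocks}.
\end{proof}

\begin{lemma}\label{lem:unique}
A $\T_{12}$-cutting of a tiling $y\in\Omega_8$ is the only partition of $y$ into
translates of patterns of $\T_{12}$.
\end{lemma}

\begin{proof}
Each pattern of $\T_{12}$ has exactly one brick that is both narrow and low, and
this brick is in its second row and second column. So the parts of any partition
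have the same cores as the blocks of the cutting. A part with more columns, or
more rows, than the block sharing its core would overlap the next core on the
right, or above. Each part is thus contained in the corresponding block. Since
the parts cover the plane, they are the blocks.
\end{proof}

Cut the patterns of $\T_{12}$ after their second column, and call the set of
pieces $\T_{11}$. Cut these after their second row to get $\T_{10}$, and those
after their first column to get $\T_9$. A last cut after the first row gives
single bricks. These four cuts are morphisms $\omega_{11}$, $\omega_{10}$,
$\omega_9$ and $\omega_8$.

\begin{corollary}\label{cor:blocks}
The morphisms $\omega_8,\dots,\omega_{11}$ are recognizable and onto up to a
shift.
\end{corollary}

\begin{proof}
A brick or a domino is determined by its left, right and bottom colors, so the
pieces are determined by their boundaries. By Proposition~\ref{prop:blocks},
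each tiling in $\Omega_8$ has a $\T_{12}$-cutting, and hence a $\T_i$-cutting
for $8\le i\le12$. This cutting is unique. Indeed, depending on $i$, it must
either separate all columns, or join only each narrow column to its left
neighbor, or group the columns as the blocks do. The same is true of rows, with
each low row joined to the row below in the second case. So all five sets parse
$\T_8$, and Lemma~\ref{lem:parse} applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Part (i) is Proposition~\ref{prop:strips}. Parts (ii), (iii) and (iv) are
Proposition~\ref{prop:bricks} and Corollary~\ref{cor:blocks}. Part (v) follows
from the renaming \eqref{eq:names} and Theorem~\ref{thm:U}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
The subshift $\Omega_{12}$ is minimal and aperiodic. Both properties pass
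through the conjugacies $\eta$ and $\jmath$, and through each $\omega_i$ by
Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patches}]
The subshift $X_0$ is minimal and aperiodic by Corollary~\ref{cor:minimal}. By
Proposition~\ref{prop:bricks}, it consists of the translates of the walls of the
tilings in $\Omega_8$.

For $0\le k\le18$, let $\Pi_k$ be the patch over $\T_0$ obtained by laying out
the bricks of block $k$ as in a wall. It has $5+4=9$ or $5+4+5=14$ rows of
tiles, each of length $3+2=5$ or $3+2+3=8$. Its size is therefore 45 for
$k=0,1$, then 72 for $2\le k\le7$, then 70 for $8\le k\le11$, and 112 for
$12\le k\le18$. The colors on the outline of $\Pi_k$ determine the four sides of
block $k$, so the patches are distinct. By Lemma~\ref{lem:wall} and
\eqref{eq:names}, an array of patches is a valid Jeandel-Rao tiling exactly when
the corresponding array of tiles of $\U$ is valid. So the patches are equivalent
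to $\U$.

Let $x$ be the wall of $y\in\Omega_8$. By Proposition~\ref{prop:blocks}, it has
a partition into translates of the patches. Consider any such partition, and
refine it into a partition into bricks. Each brick starts on a marker row and
meets no other marker row. The tiles just above it are at the bottom of other
bricks, so it fills the height between two consecutive marker rows. Within this
strip, by (B2), the second columns of the bricks are exactly the columns
containing the tile 3. The bricks are therefore those of $y$. Our partition thus
comes from a partition of $y$ into patterns of $\T_{12}$, and that partition is
unique by Lemma~\ref{lem:unique}.
\end{proof}

\begin{remark}
The case analyses in Lemma~\ref{lem:strips}, Lemma~\ref{lem:types} and
Proposition~\ref{prop:blocks} serve only to show that the morphisms are onto up
to a shift. For Theorem~\ref{thm:patches} alone, one may skip them and define
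$X_0$ as the set of translates of the walls built from tilings in $\Omega_\U$.
What then has to be checked is the validity of Tables~\ref{tab:bricks}
and~\ref{tab:blocks}, the uniqueness being given by (B2) and
Lemma~\ref{lem:unique}.
\end{remark}

\end{document}
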